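\documentclass{amsart}
\usepackage{amssymb,geometry,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\BNef}{BNef}

\begin{document}

\title[Cox rings of K3 surfaces of Picard number four]{Cox rings of Mori dream K3 surfaces of Picard number four:\\ restriction to rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artebani, Correa Deisler and Roulleau used computer algebra to find degrees of generators for the Cox rings of the $14$ families of Mori dream K3 surfaces of Picard number four. We give a proof by hand, which restricts sections to one smooth rational curve. It also yields a minimal generating set in the family for which they obtained only bounds, and it shows that three of their lists need one more degree on special surfaces.
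\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

The Cox ring $R(X)=\bigoplus_{D\in\NS(X)}H^0(X,D)$ of a complex projective K3 surface is finitely generated exactly when the automorphism group of $X$ is finite \cite{AHL}. In Picard number four this happens for fourteen N\'eron--Severi lattices $V_1,\dots,V_{14}$, found by Vinberg \cite{V2}. We write $\mathcal F_i$ for the family of surfaces with lattice $V_i$.

Generators of $R(X)$ were studied in \cite{AHL} for certain double covers, in \cite{Ot} for Picard number two, and in \cite{ACL} for Picard number three. The main theorem of Artebani, Correa Deisler and Roulleau \cite[Theorem 0.2]{ACR} lists their degrees for $\mathcal F_1,\dots,\mathcal F_{13}$. For $\mathcal F_{14}$ it lists $71$ necessary degrees, and it says that the $(-2)$-curves and the sums of at most three elements of the Hilbert basis of the nef cone suffice. The proof computes these Hilbert bases, which have up to $111$ elements, and runs the Koszul and multiplication tests of \cite{ACL} in Magma. Two families are taken from \cite{AHL}.

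We prove the following form of that theorem without a computer. In Section \ref{four} we fix a nef class $h\in V_i$, and Table \ref{degrees} gives a finite set $\NN_i$ of further nef classes.

\begin{theorem}\label{main}
Let $X$ be a K3 surface with $\NS(X)\cong V_i$.
\begin{enumerate}
\item The ring $R(X)$ is generated in the degrees of the $(-2)$-curves, the degrees in $\NN_i$ and the degree $h$. A minimal generating set has exactly one element for each $(-2)$-curve and for each unstarred class of $\NN_i$. (Stars occur only for $i=11$.)
\item The degree $h$ is necessary for $i=1,\dots,6,8,11,14$, and it is not necessary for $i=9,13$. For $i=7,10,12$ it is necessary if and only if the linear forms $l_j$ in the equation \eqref{eq} of $X$ have a common zero. This does not happen for general $X$.
\item For $i=14$ a minimal generating set has $72$ elements in $71$ degrees, namely the eight $(-2)$-curves and $63$ elements of the Hilbert basis of the nef cone.
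\end{enumerate}
\end{theorem}

Tables \ref{degrees} and \ref{dictionary} identify these degrees with those of \cite[Tables 6 and 7]{ACR}. There are three differences. First, the $71$ degrees for $\mathcal F_{14}$ turn out to be sufficient. Second, the degree $h$, left undecided there for $\mathcal F_{11}$ and $\mathcal F_{13}$, is decided here; the other twelve starred degrees keep their stars. Third, rows $7$, $10$ and $12$ of \cite[Table 6]{ACR} omit $h$. The arguments given there take the forms $l_j$ to be general, although the statement does not say so. Proposition \ref{special} shows that these three rows are false without that assumption.

The idea of the proof is that multiplication of sections is surjective on $\pp^1$. So no generator has degree $A+B$ if both $|A|$ and $|B|$ cut complete linear systems on some $(-2)$-curve. The class $h$ does this on every $(-2)$-curve $E$, and $h\cdot E\le2$. Subtracting multiples of $h$ leaves only nef classes of degree $0$ or $1$ on some $E$. Up to symmetry at most two curves $E$ have to be examined in each family, and each is settled by a few explicit identities.

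Subtracting multiples of a fixed class and then restricting to a rational curve is the method of Batyrev and Popov for del Pezzo surfaces \cite[proof of Theorem 3.2]{BP}, where the fixed class is $-K$. Our test for necessity is a form of the base locus test of \cite[\S3.2]{ACL}. What we add is that each of Vinberg's lattices contains a substitute for $-K$, and the resulting analysis of the faces of the nef cone. No result or computation of \cite{ACL} or \cite{ACR} is used in the proof.

\section{Preliminaries}

The ground field is $\cc$, and $X$ is a projective K3 surface. We use the same letter for a divisor and its class. A \emph{root} is a class of square $-2$. An effective divisor is \emph{reducible} if it is a sum of two non-zero effective divisors.

\subsection{Linear systems on K3 surfaces}
An irreducible curve on $X$ is either nef or a $(-2)$-curve $E\cong\pp^1$, and then $h^0(E)=1$ and $h^1(E)=0$. We also need the following results of Saint-Donat \cite{SD}.

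\begin{theorem}\label{sd}
Let $D\ne0$ be a nef class on $X$.
\begin{enumerate}
\item $D$ is base point free unless $D=mF+S$, where $m\ge2$, $F$ is an elliptic curve and $S$ is a $(-2)$-curve with $F\cdot S=1$.
\item If $D^2>0$, then $h^1(D)=0$ and $h^0(D)=2+D^2/2$.
\item Let $D$ be ample and base point free. If $D^2=2$, it makes $X$ a double plane. If $D^2=4$ and no elliptic curve has degree $2$, it embeds $X$ as a quartic.
\end{enumerate}
\end{theorem}

\subsection{Vinberg's classification}
Let $U(k)$ be the hyperbolic plane scaled by $k$. Root lattices are negative definite, and adjacent simple roots have product $1$.

\begin{theorem}[{\cite[Theorem 1]{V2}}]\label{lattices}
If $X$ has Picard number four and finite automorphism group, then $\NS(X)$ is one of
\begin{gather*}
V_1=(8)\oplus3A_1,\qquad V_2=(-4)\oplus(4)\oplus A_2,\qquad V_3=(4)\oplus A_3,\\
V_4,\dots,V_7=U(k)\oplus2A_1\ \ (k=1,2,3,4),\qquad V_8,\dots,V_{11}=U(k)\oplus A_2\ \ (k=1,2,3,6),\\
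V_{12}=\begin{pmatrix}0&3\\3&-2\end{pmatrix}\oplus A_2,\quad
V_{13}=\left(\begin{smallmatrix}2&-1&-1&-1\\-1&-2&0&0\\-1&0&-2&0\\-1&0&0&-2\end{smallmatrix}\right),\quad
V_{14}=\left(\begin{smallmatrix}12&-2&0&0\\-2&-2&-1&0\\0&-1&-2&-1\\0&0&-1&-2\end{smallmatrix}\right).
\end{gather*}
\end{theorem}

In \cite{ACR} the first summand of $V_{12}$ is displayed with the opposite sign, but the tables there use the sign above.

\subsection{Effective and nef cones}
The next lemma is the case of Vinberg's algorithm \cite{V1} that we need.

\begin{lemma}\label{roots}
Let $V$ be a lattice isometric to $\NS(X)$, and let $0\ne c\in V$ with $c^2\ge0$. Let $\Delta\subset V$ be a finite set of roots which meet $c$ and one another non-negatively. Assume that:
\begin{itemize}
\item[(a)] $\Delta_0=\Delta\cap c^\perp$ is a system of simple roots for $c^\perp$, affine with null root $c$ if $c^2=0$;
\item[(b)] $\Delta$ contains every root $r$ with $0<c\cdot r<\max_{\delta\in\Delta}c\cdot\delta$ which meets $\Delta_0$ non-negatively;
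\item[(c)] the cone $\Pi$ dual to $\Delta$ lies in the closure of one half of $\{x^2>0\}$.
\end{itemize}
Then, for a suitable isometry $V\cong\NS(X)$, the set of $(-2)$-curves is $\Delta$ and the nef cone is $\Pi$.
\end{lemma}

\begin{proof}
Up to sign the Weyl group is transitive on chambers. By (a) we may therefore assume that $c$ is nef and that $\Delta_0$ is the set of $(-2)$-curves orthogonal to $c$.

A root $\delta\in\Delta\setminus\Delta_0$ is effective. So $\delta=C+M$, where $C$ is a $(-2)$-curve with $\delta\cdot C<0$ and $M\ge0$. Suppose $M\ne0$. Then $C\notin\Delta$, and (b) gives $c\cdot M=0$. Hence $M$ is a sum of elements of $\Delta_0$, and $C^2=\delta^2$ gives $M^2=2\delta\cdot M\ge0$. By the Hodge index theorem $M$ is an isotropic multiple of $c$. Thus $\delta\cdot c=0$, a contradiction.

So $\Delta$ consists of $(-2)$-curves. Any other $(-2)$-curve would lie in $\Pi$, which (c) excludes. By (c) again, every class in $\Pi$ is nef.
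\end{proof}

\subsection{Cox rings}
Let $\mm\subset R(X)$ be the ideal spanned by the sections of non-zero degree, and put
\[
g(D)=\dim(\mm/\mm^2)_D .
\]
Every minimal homogeneous generating set has exactly $g(D)$ elements of degree $D$. The space $(\mm^2)_D$ is spanned by the equations of the reducible members of $|D|$.

Let $s_E$ be the equation of a $(-2)$-curve $E$. If $D\cdot E<0$, then $s_E$ divides every section of $D$. So $g(E)=1$, and $g$ vanishes on all other classes that are not nef.

We call a class $A$ \emph{full on $E$} if $A\cdot E\ge0$ and $H^0(X,A)\to H^0(E,A|_E)$ is surjective. There are two obvious kinds of examples:
\begin{equation}\label{full}
\text{$(-2)$-curves disjoint from $E$, and base point free classes $A$ with $A\cdot E\le1$.}
\end{equation}
A class \emph{splits along $E$} if it is a sum of at least two non-zero classes that are full on $E$.

\begin{lemma}\label{split}
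If $D$ splits along a $(-2)$-curve $E$, then $g(D)=0$.
\end{lemma}

\begin{proof}
On $\pp^1$ the map $H^0(\oo(a))\otimes H^0(\oo(b))\to H^0(\oo(a+b))$ is surjective for $a,b\ge0$. Hence $(\mm^2)_D$ surjects onto $H^0(E,D|_E)$. The kernel of the restriction map is $s_EH^0(D-E)$, and this lies in $\mm^2$ as well.
\end{proof}

\begin{lemma}\label{need}
Let $D\ne0$ be base point free, and let $Z\neq\emptyset$ be a connected union of $(-2)$-curves orthogonal to $D$. If no reducible member of $|D|$ is disjoint from $Z$, then $g(D)=1$. In Picard number four this holds whenever $D$ is primitive and $Z$ has three linearly independent components.
\end{lemma}

\begin{proof}
A member of $|D|$ which meets a component of $Z$ contains it, and so contains all of $Z$. Therefore $(\mm^2)_D$ is the hyperplane of sections vanishing at a given point of $Z$. In the situation of the last sentence, every curve disjoint from $Z$ has class a positive multiple of $D$.
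\end{proof}

\section{K3 surfaces of Picard number four}\label{four}

For each $V_i$ we choose coordinates, a set of roots $\Delta$, a class $h$, and a group $G$ of isometries preserving $\Delta$ and $h$. All coordinates are integers. Table \ref{dictionary} relates them to the bases of Theorem \ref{lattices}.

\begin{itemize}
\item $V_1$ consists of the $(n;v)$ with $v\in\zz^3$ and $v_1+v_2+v_3$ even. The square is $2n^2-2|v|^2$. We take $h=(1;0)$ and $\Delta=\{(1;v):|v|^2=2\}$. The group $G$ acts on $v$ by signed permutations.

\item $V_2$ consists of the $(d;x,y,z)$ with $d\equiv y\equiv z\pmod2$. The square is $\frac12d^2-4x^2-y^2-\frac32z^2$. We take $h=(2;0,0,0)$ and $\Delta=\{(2;\pm1,0,0),(1;0,\pm1,\pm1)\}$. The group $G$ changes the signs of $x,y,z$.

\item $V_3$ has a basis $Q,A,S,B$, where $Q$ generates $(4)$ and $A,S,B$ is a chain of simple roots. The class $F=Q-A-2S-B$ is isotropic. Put $A'=F-A$ and $B'=F-B$. We take $h=F+S$ and $\Delta=\{S,A,A',B,B'\}$.

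\item For $4\le i\le10$, let $F_1,F_2$ be the standard basis of $U(k)$, and let $e_1,e_2$ be simple roots of $2A_1$ or $A_2$. We write $(a,b;c_1,c_2)=aF_1+bF_2-c_1e_1-c_2e_2$. With $j,l\in\{1,2\}$ we take
\[
\begin{array}{c|c|c|l}
i&k&h&\Delta\\\hline
4&1&(3,3;1,1)&e_j,\ F_1-e_j,\ S=F_2-F_1\\
5&2&(2,2;1,1)&e_j,\ F_l-e_j\\
6&3&(1,1;1,1)&e_j,\ F_l-e_j,\ 2h-e_j\\
7&4&(1,1;1,1)&e_j,\ F_l-e_j,\ h-e_j\\
8&1&(2,2;1,1)&e_j,\ F_1-e_1-e_2,\ S=F_2-F_1\\
9,10&2,3&(1,1;1,1)&e_j,\ F_l-e_1-e_2
\end{array}
\]
For $3\le i\le10$ the set $\Delta$ generates $V_i$, and $G$ is the group of permutations of $\Delta$ that preserve intersection numbers.

\item $V_{11}$ consists of the $(m;v)$ with $v\in\zz^3$ and $m+v_1+v_2+v_3$ even. The square is $m^2-3|v|^2$. We take $h=(2;0)$ and $\Delta=\{(1;v):|v|^2=1\}$. The group $G$ acts on $v$ by signed permutations.

\item $V_{12}$ and $V_{13}$ have a basis $h,L_1,L_2,L_3$ with $h^2=2$, $h\cdot L_j=1$, $L_j^2=-2$ and $L_j\cdot L_l=\varepsilon$ for $j\ne l$. Here $\varepsilon=1$ for $V_{12}$ and $\varepsilon=0$ for $V_{13}$. The set $\Delta$ consists of the $L_j$ and the $L_j'=h-L_j$. The group $G$ is generated by the permutations of the indices and the simultaneous exchange $L_j\leftrightarrow L_j'$. We write $D=[d;x_1,x_2,x_3]$ if $D\cdot h=d$ and $D\cdot L_j=x_j$.

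\item $V_{14}$ consists of the $(d,t;a,b)$ with $d\equiv t\pmod2$ and $a\equiv b\pmod3$. The square is $\frac12(d^2-5t^2)-\frac43(a^2+ab+b^2)$. The pairs $(a,b)$ form a hexagonal lattice with shortest vectors $\alpha=\pm(1,1),\pm(2,-1),\pm(-1,2)$. We take $h=(2,0;0,0)$ and $\Delta=\{(1,\pm1;0,0),(2,0;\alpha)\}$. The group $G$ is generated by $t\mapsto-t$ and the twelve symmetries of the hexagon.
\end{itemize}

In every case $0\le h\cdot E\le2$ for all $E\in\Delta$.

\begin{theorem}\label{cones}
We may identify $\NS(X)$ with $V_i$ so that $\Delta$ is the set of $(-2)$-curves and the nef cone is dual to $\Delta$. Every nef class is then base point free, except $mF_1+S$ with $m\ge2$ for $i=4,8$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{roots}. Solving the inequalities $D\cdot\delta\ge0$ gives the extremal rays in Table \ref{rays}. They have non-negative square and meet $h$ positively, so (c) holds.

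For $3\le i\le10$ take $c=F$ or $c=F_1$. Then $c^\perp/\zz c$ is $2A_1$ or $A_2$, and (a) holds. Condition (b) is empty unless $i=6$. In that case it concerns the roots $(a,1;c_1,c_2)$ with $0\le2c_j\le3$. These satisfy $3a=c_1^2+c_2^2-1$, so they are the $F_2-e_j$.

For the other lattices take $c=h$. Then (a) says that $h^\perp$ has no roots, which is visible from the quadratic form for $i=1,2,11,14$. For $i=12,13$, let $D=nh+\sum a_jL_j$ be a non-zero class in $h^\perp$. Then $s=\sum a_j=-2n$ is even, so
\[
D^2=(\varepsilon-\tfrac12)s^2-(2+\varepsilon)\textstyle\sum a_j^2\le-\tfrac32\sum a_j^2\le-3 .
\]
Condition (b) is empty unless $i=2,14$. There the quadratic form shows that all roots with $d=1$ lie in $\Delta$.

An isotropic nef class spans an extremal ray. For $i\ne4,8$, each isotropic class in Table \ref{rays} has all its intersection numbers divisible by $2$, or all divisible by $3$. For $i=4,8$ the only one is $F_1$. Now apply Theorem \ref{sd}.
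\end{proof}

Call a non-zero nef class $D$ \emph{low} if $D\cdot E<h\cdot E$ for some $E\in\Delta$.

\begin{proposition}\label{low}
If $D$ is nef and $g(D)\ne0$, then $D=h$ or $D$ is low.
\end{proposition}

\begin{proof}
We first show that $h$ is full on every $E\in\Delta$. By \eqref{full} we may assume $h\cdot E=2$. For $i=1,2,6,14$ the class $h$ is ample and $h\cdot(h-E)=0$. So $H^0(h-E)=0$, and restriction is an injection between spaces of dimension three. In the other cases $h^1(h-E)=0$. Indeed, $h-E$ is a $(-2)$-curve for $i=7,11$, and it is nef and big for $i=5$. For $i=4$, subtract $F_1-e_j$ and then $S$ from $h-e_j$. Each step removes a curve on which the class has degree $-1$, so it preserves $h^1$. The result $(3,2;1,1)$ is nef and big.

Now write $D=rh+B$ with $B$ nef and $r$ maximal. If $r=0$, then $D$ is low. In any case $B\cdot E\le1$ for some $E\in\Delta$, so $B$ is full on $E$ if it is base point free. Otherwise $B=mF_1+S$ has a member disjoint from $e_1$, and so is full on $e_1$. Hence $D$ splits if $r\ge1$ and $D\ne h$.
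\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{p1}--\ref{p14} below show that $g=0$ on the low classes outside $\NN_i$, and that $g=1$ on the unstarred classes of $\NN_i$. With Proposition \ref{low} this proves (1).

For (2), note that $(\mm^2)_h$ is spanned by the monomials of degree $h$ in the other generators. For $i=1,2,6,7,11,\dots,14$ we have $h\cdot N>h^2$ for $N\in\NN_i$ and $h\cdot E\ge h^2/2$ for $E\in\Delta$. So the monomials are the products $s_Es_{h-E}$ with $E,h-E\in\Delta$.

For $i=3,4,8$ we sort the monomials by degree on the elliptic fibre. Each is a monomial in the generators orthogonal to the fibre, times one of the following factors: $s_S$ for $i=3$ (two monomials); $s_S^3$ (five) or $s_S$ times the generator of degree $(2,2;1,1)$ (three) for $i=4$; and $s_S^2$ for $i=8$ (four).

For $i=5$, write $h=\sum m_{lj}(F_l-e_j)+\sum n_je_j$. Then $m_{l1}+m_{l2}=2$ and $n_j=m_{1j}+m_{2j}-1$, which has seven non-negative solutions. Altogether:
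\[
\begin{array}{c|ccccccccc}
i&1&2&3&4&5&6&8&11&14\\\hline
h^0(h)&3&3&3&9&8&3&5&4&3\\
\text{monomials}&0&2&2&8&7&2&4&3&1
\end{array}
\]
So $g(h)>0$ in these nine cases, and $g(h)=2$ for $i=14$.

For $i=9$ the class $h=F_1+(F_2-e_1-e_2)$ splits along $F_1-e_1-e_2$. For $i=13$, a common zero of the three sections $s_{L_j}s_{L_j'}$ would lie on two of the $L_j$ or on two of the $L_j'$, which are disjoint. Every pencil in $|h|$ has a base point, so the three sections span $H^0(h)$. The cases $i=7,10,12$ are Proposition \ref{special}.

For (3), the set $\NN_{14}$ consists of $62$ classes, none a sum of two non-zero nef classes (Proposition \ref{p14}). Nor is $h$ such a sum, since non-zero nef classes have $d\ge2$. The number of generators is $8+62+2=72$.
\end{proof}

It remains to treat the low classes. Every splitting below uses only summands as in \eqref{full}, and every application of Lemma \ref{need} uses only intersection numbers. We may therefore argue up to $G$, although $G$ need not act on $X$. Classes in the same $G$-orbit are called \emph{equivalent}. In Propositions \ref{p1}--\ref{p14}, $D$ is a low class.

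\subsection*{The family $\mathcal F_1$}
The nef cone is given by $n\ge|v_j|+|v_l|$ for $j\ne l$.

\begin{proposition}\label{p1}
For $V_1$ we have $g(D)=0$.
\end{proposition}

\begin{proof}
All intersection numbers are even, so we may assume that $D$ is orthogonal to $E=(1;1,1,0)$. Then $n=v_1+v_2\equiv v_3\pmod2$ and $v_1,v_2\ge|v_3|$. Hence $D$ is a sum of $v_1$ curves $(1;1,0,\pm1)$ and $v_2$ curves $(1;0,1,\pm1)$, all disjoint from $E$.
\end{proof}

\subsection*{The family $\mathcal F_2$}
The nef cone is given by $d\ge4|x|$ and $d\ge2|y|+3|z|$.

\begin{proposition}
For $V_2$ we have $g(D)=1$ if $D$ is equivalent to one of
\[
N_0=(4;0,2,0),\ \ N_1=(4;1,0,0),\ \ N_2=(4;1,2,0),\ \ N_3=(8;2,0,2),\ \ N_4=(12;3,0,4),
\]
and $g(D)=0$ otherwise.
\end{proposition}

\begin{proof}
Assume $x,y,z\ge0$, and put $C=(2;1,0,0)$ and $L=(1;0,1,1)$. Then $D\cdot C=d-4x$ and $2D\cdot L=d-2y-3z$. There are three cases.

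If $d=4x$, then $y$ is even and $z=4p+2q$ with $q\in\{0,1\}$. Along $C$ we use
\[
D=(x-\tfrac y2-3p-2q)N_1+\tfrac y2N_2+qN_3+pN_4 .
\]
The first coefficient is non-negative because $3p+2q=\lceil3z/4\rceil$.

If $d=2y+3z>4x$, we work along $L$. For $z\ge1$, $D$ is the sum of the curve $(1;0,-1,1)$, disjoint from $L$, and the nef class $(d-1;x,y+1,z-1)$. For $z=0$ we have $D=xN_2+(\frac y2-x)N_0$.

If $d=4x+1>2y+3z$, then $y$ and $z$ are odd. The classes $(5;1,1,1)$ and $D-(5;1,1,1)\neq0$ are nef, of degrees $1$ and $0$ on $C$. So $D$ splits along $C$.

For necessity, $C$ meets every other $(-2)$-curve, so a curve disjoint from $C$ is nef with $d=4x\ge4$. Such a class has $z=0$ if $x=1$, and $|z|\le2$ if $x=2$. So none of $N_1,\dots,N_4$ is a sum of several of them, and Lemma \ref{need} applies with $Z=C$. For $N_0$ take $Z=L\cup(1;0,1,-1)$; every class orthogonal to both curves has $d=2y\in4\zz$.
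\end{proof}

\subsection*{The family $\mathcal F_3$}
Here $h\cdot S=0$. The other four curves are equivalent and have degree one.

\begin{proposition}
For $V_3$ we have $g(D)=1$ if $D$ is equivalent to $Q$, and $g(D)=0$ otherwise.
\end{proposition}

\begin{proof}
We may assume $D\cdot A=0$. Then $D=aQ+bB+b'B'$ with integer coefficients, and nefness means $|b|\le b'\le b+2a$. If $b\ge0$, this expression shows that $D=Q$ or $D$ splits along $A$. If $b<0$, use instead
\[
D=(a+b)Q+(-b)Q'+(b+b')B',
\]
where $Q'=Q-B+B'$ is the image of $Q$ under $B\leftrightarrow B'$. Lemma \ref{need} applies to $Q$ with $Z=A\cup S\cup B$.
\end{proof}

\subsection*{The family $\mathcal F_4$}
The nef cone is given by $a\ge b\ge2c_j\ge0$.

\begin{proposition}
For $V_4$ we have $g(D)=1$ if $D=(2,2;1,1)$, and $g(D)=0$ otherwise.
\end{proposition}

\begin{proof}
Since $h\cdot S=0$ and $D\cdot e_j$ is even, we may assume that $D$ is orthogonal to $e_2$ or to $F_1-e_1$. Along these curves we use, respectively,
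\begin{align*}
(a,b;c_1,0)&=bS+(a+b)(F_1-e_1)+(a+b-c_1)e_1,\\
(a,2c_1;c_1,c_2)&=c_1(2,2;1,1)+(a-2c_1)(F_1-e_2)+(a-c_1-c_2)e_2 .
\end{align*}
Lemma \ref{need} applies to $(2,2;1,1)$ with the chain $F_1-e_1,\ S,\ F_1-e_2$.
\end{proof}

\subsection*{The families $\mathcal F_5$, $\mathcal F_6$ and $\mathcal F_7$}
For $V_5$ the six curves form a hexagon. For $V_7$ we have $\Delta=T\cup(h-T)$, where the curves in $T=\{e_1,F_1-e_1,F_2-e_1,h-e_2\}$ have pairwise product $2$. In both cases $G$ is transitive on $\Delta$. For $V_6$ the group $G$ contains $F_1\leftrightarrow F_2$, $e_1\leftrightarrow e_2$ and $x\mapsto(x\cdot h)h-x$, so every curve is equivalent to $e_2$ or to $F_1-e_1$.

\begin{proposition}
For $V_5$, $V_6$ and $V_7$ we have $g(D)=0$.
\end{proposition}

\begin{proof}
If $D\cdot e_2\le1$, then $D=(a,b;c,0)$ with $0\le2c\le k\min(a,b)$. Since $k\le4$ we get $c\le a+b$, and $D$ splits along $e_2$:
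\[
D=a(F_1-e_1)+b(F_2-e_1)+(a+b-c)e_1 .
\]
The remaining case is $k=3$ and $D\cdot(F_1-e_1)=0$. Then
\[
D=(a,2t;3t,c)=t(2h-e_1)+(a-2t)(F_1-e_2)+(a-c)e_2 ,
\]
and these three curves are disjoint from $F_1-e_1$. The coefficients are non-negative, since the degrees of $D$ on $e_1$, on $F_2-e_1$ and on $(2h-e_1)+(F_1-e_2)$ are $6t$, $3(a-2t)$ and $6(a-c)$.
\end{proof}

\subsection*{The families $\mathcal F_8$, $\mathcal F_9$ and $\mathcal F_{10}$}
Every curve $E$ with $h\cdot E>0$ has degree one and is equivalent to $e_1$. For $V_{10}$ the four curves have pairwise product $1$, so $G$ is the symmetric group on $\Delta$.

\begin{proposition}
We have $g(D)=1$ if $D$ is equivalent to
\[
F_1\text{ or }(3,3;1,2)\ \text{ for }V_8;\qquad F_1,\ (2,2;1,2)\text{ or }(3,3;2,4)\ \text{ for }V_9;\qquad F_1\ \text{ for }V_{10}.
\]
Otherwise $g(D)=0$.
\end{proposition}

\begin{proof}
We may assume $D\cdot e_1=0$, so $D=(a,b;c,2c)$ with $c\ge0$. We work along $e_1$.

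For $V_8$, nefness means $a\ge b\ge3c$, and
\[
D=c(3,3;1,2)+(b-3c)S+(a+b-6c)F_1 .
\]
Lemma \ref{need} applies to $F_1$ with the curves other than $S$, and to $(3,3;1,2)$ with the curves other than $e_2$.

For $V_9$, nefness means $a,b\ge\lceil3c/2\rceil$. Write $c=2p+q$ with $q\in\{0,1\}$. Then $D$ is $p(3,3;2,4)+q(2,2;1,2)$ plus a non-negative combination of $F_1$ and $F_2$. By the same inequalities, none of these four classes is a sum of two non-zero nef classes. As $e_1$ meets every other $(-2)$-curve, Lemma \ref{need} applies with $Z=e_1$.

For $V_{10}$, nefness means $a,b\ge c$, and $D=c(1,1;1,2)+(a-c)F_1+(b-c)F_2$. Each of these three classes is the sum of three curves of $\Delta$ and is orthogonal to them. So the classes are equivalent, and Lemma \ref{need} applies.
\end{proof}

\subsection*{The family $\mathcal F_{11}$}
The nef cone is given by $m\ge3|v_j|$.

\begin{proposition}
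For $V_{11}$ we have $g(D)=0$ unless $D$ is equivalent to $(3;1,1,1)$, $(3;1,0,0)$ or $(4;1,1,0)$. In the first two cases $g(D)=1$.
\end{proposition}

\begin{proof}
Assume $v_1\ge v_2\ge v_3\ge0$. We work along $E=(1;1,0,0)$, for which $D\cdot E=m-3v_1\le1$. If $m=3v_1$, then $v_2\equiv v_3\pmod2$ and
\[
D=\tfrac{v_2+v_3}2(3;1,1,1)+\tfrac{v_2-v_3}2(3;1,1,-1)+(v_1-v_2)(3;1,0,0).
\]
If $m=3v_1+1$, then $v_2>v_3$ by parity, and $D-(4;1,1,0)$ is zero or of the preceding form.

The curve $E$ meets every other $(-2)$-curve. So a curve disjoint from $E$ is nef with $m=3v_1\ge3$, and Lemma \ref{need} applies to the classes with $m=3$.
\end{proof}

\subsection*{The family $\mathcal F_{12}$}
The nef cone is given by $0\le x_j\le d$. The class $F=L_1+L_2+L_3=[3;0,0,0]$ is primitive.

\begin{proposition}
For $V_{12}$ we have $g(D)=1$ if $D$ is equivalent to $F$, and $g(D)=0$ otherwise.
\end{proposition}

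\begin{proof}
We may assume $x_1=0$. The $x_j$ are congruent modulo $3$, so $D=[d;0,3p,3q]$. The curves $L_2'=[1;0,3,0]$ and $L_3'=[1;0,0,3]$ are disjoint from $L_1$, and
\[
D=pL_2'+qL_3'+\tfrac13(d-p-q)F .
\]
The last coefficient is non-negative, and it is an integer because $F$ is primitive. Lemma \ref{need} applies to $F$ with $Z=L_1\cup L_2\cup L_3$.
\end{proof}

\subsection*{The family $\mathcal F_{13}$}
The nef cone is again given by $0\le x_j\le d$. The class $nh+\sum a_jL_j$ has $x_j=n-2a_j$ and $d=2n+\sum a_j$. Hence $L_1^\perp$ consists of the classes $[d;0,2p,2q]$ with $d+p+q\equiv0\pmod7$.

\begin{proposition}
For $V_{13}$ we have $g(D)=1$ if $D$ is equivalent to one of
\[
N_1=[4;0,2,4],\qquad N_2=[14;0,0,14],\qquad N_3=[11;0,10,10],
\]
and $g(D)=0$ otherwise.
\end{proposition}

\begin{proof}
We may assume $D=[d;0,2p,2q]$ with $p\le q$, and we work along $L_1$. The class $N_2'=[14;0,14,14]$ is equivalent to $N_2$.

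If $d=2q$, then $q\equiv2p\pmod7$. According to the sign of $q-2p$, use
\begin{equation}\label{edge}
D=pN_1+\tfrac{q-2p}7N_2\qquad\text{or}\qquad D=(q-p)N_1+\tfrac{2p-q}7N_2' .
\end{equation}
If $d>2q$ and $d\ge2p+3$, then $D-L_2=[d-1;0,2p+2,2q]$ is nef, so $D$ splits. Otherwise $p=q$ and $d-2p$ is $1$ or $2$, so $p\equiv5$ or $3\pmod7$, respectively. Then $D$ is a multiple of $N_2'$ plus either $N_3$ or $[8;0,6,6]=N_1+[4;0,4,2]$.

For $N_1$ and $N_2$ we apply Lemma \ref{need} with $Z=L_1\cup L_3'$, which meets every $(-2)$-curve. By \eqref{edge}, the class of a curve disjoint from $Z$ is a sum of classes with $d=4$ or $d=14$. Neither $4$ nor $14$ is a sum of several such numbers.

For $N_3$ take $Z=L_1$. A curve disjoint from $L_1$ meets $L_2'$ and $L_3'$ non-negatively, in numbers $d-2p$ and $d-2q$ of equal parity. Now $N_3\cdot L_2'=N_3\cdot L_3'=1$. So a reducible member of $|N_3|$ disjoint from $L_1$ would have a component orthogonal to $L_1,L_2',L_3'$. Its class would be a multiple of $N_2'$, which is impossible since $14>11$.
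\end{proof}

\subsection*{The family $\mathcal F_{14}$}
The nef cone is given by $d\ge5|t|$ and $d\ge2\max(|a|,|b|,|a+b|)$. Put
\[
L=(1,1;0,0),\qquad C=(2,0;1,1),\qquad C'=(2,0;2,-1),\qquad C''=(2,0;-1,2).
\]
The degrees of a class on $L$, $C$ and $C'$ are $\frac12(d-5t)$, $d-2a-2b$ and $d-2a$. The curves $C'$ and $C''$ are disjoint from $C$, while $L$ meets every other $(-2)$-curve. We write the classes in $L^\perp$ as $\langle t;a,b\rangle=(5t,t;a,b)$.

\begin{proposition}\label{p14}
For $V_{14}$ we have $g(D)=1$ if $D$ is equivalent to one of
\[
N_0=\langle1;0,0\rangle,\ \ N_1=\langle1;1,1\rangle,\ \ N_2=\langle2;4,1\rangle,\ \ N_3=\langle5;12,0\rangle,\ \ N_4=\langle6;15,0\rangle,
\]
and $g(D)=0$ otherwise. The orbits have $2,12,24,12,12$ elements, and they lie in the Hilbert basis of the nef cone.
\end{proposition}

\begin{proof}
Assume $t\ge0$ and $a\ge b\ge0$.

Suppose first that $D\cdot L>0$. Then $d\ge5t+2$ and $D\cdot C\le1$. If $a\ge2$, then $D-C'=(d-2,t;a-2,b+1)$ is nef. If $a\le1$, the inequalities force $D=(4,0;1,1)=C'+C''$. In both cases $D$ splits along $C$.

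Now let $D=\langle t;a,b\rangle$, so that $5t\ge2(a+b)$. We work along $L$. If $a\ge4$ and $b\ge1$, then $D-N_2$ is nef. If $a\ge15$, then $D-N_4$ is nef. If $a=b\le3$, then $t\ge a$ and $D=aN_1+(t-a)N_0$. There remain $b=0$ and $a=3,6,9,12$. In these cases $D$ is a multiple of $N_0$ plus, respectively,
\[
N_1+\langle1;2,-1\rangle,\qquad N_2+\langle1;2,-1\rangle,\qquad N_2+\langle2;5,-1\rangle,\qquad N_3 .
\]
All these summands are nef. Thus $D$ splits unless it is one of the $N_j$.

By Lemma \ref{need} with $Z=L$, it remains to show that no $N_j$ is a sum of two non-zero nef classes. Such summands lie in $L^\perp$ and have $t\ge1$, and their degrees on $C$ and $C'$ have the parity of $t$. This settles $N_0$ and $N_1$. It also settles $N_2$, because $N_2\cdot C=0$. The class $N_4$ generates the orthogonal complement of $L,C,C'$. Finally $N_3\cdot C=N_3\cdot C'=1$, so one summand of $N_3$ would be a multiple of $N_4$, which is impossible since $6>5$.
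\end{proof}

\subsection*{Special members of $\mathcal F_7$, $\mathcal F_{10}$ and $\mathcal F_{12}$}
The following equations appear in \cite{ACR}. The forms $l_j$ are linear, $q,q'$ are quadratic and $f,f'$ are cubic in the variables of weight one, and $w$ has weight three.
\begin{equation}\label{eq}
\begin{array}{lll}
\mathcal F_7:&qq'=l_1l_2l_3l_4&\text{in }\pp^3,\\
\mathcal F_{10}:&fl_0=l_1l_2l_3l_4&\text{in }\pp^3,\\
\mathcal F_{12}:&(f'-w)w=l_1l_2l_3f&\text{in }\pp(1,1,1,3).
\end{array}
\end{equation}

\begin{proposition}\label{special}
For $i=7,10,12$, every $X$ in $\mathcal F_i$ has an equation \eqref{eq} such that $h=\oo_X(1)$ and the $l_j$ span $(\mm^2)_h$. Thus $g(h)=0$ if and only if the $l_j$ have no common zero in $\pp^3$, respectively $\pp^2$, which is a dense open condition on the coefficients. In each of the three families both possibilities occur.
\end{proposition}

\begin{proof}
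For $i=7,10$ the elliptic curves have degree $4$ and $3$, so $h$ embeds $X$ as a quartic. For $i=7$, let the $l_j$ be the four monomials $s_Es_{h-E}$ with $E\in T$. The sum of $T$ is $2h$, so $q=\prod_Ts_E$ and $q'=\prod_Ts_{h-E}$ are quadratic forms. The relation $qq'=\prod l_j$ is non-trivial, since no $l_j$ divides $q$.

For $i=10$, the four lines have sum $h$, so they lie in a plane $l_0=0$. This gives the equation. The classes in $\NN_{10}$ have degree three, so every monomial of degree $h$ is divisible by some $s_E$. Hence $(\mm^2)_h$ is spanned by the planes through the four lines, that is, by $l_0,\dots,l_4$.

For $i=12$, let $\iota$ be the involution of the double plane, and put $l_j=s_{L_j}s_{L_j'}$. Let $w\in H^0(3h)$ define $L_1+L_2+L_3$ plus a smooth member of $|L_1'+L_2'+L_3'|$. It is not $\iota$-invariant, so it serves as the coordinate of weight three. Its trace is a cubic $f'$, and its norm is a sextic divisible by $l_1l_2l_3$. This gives the equation.

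Only the last assertion remains. For it we use a theorem of Ravindra and Srinivas \cite{RS}: if $Y\subset\pp^N$ is a normal projective threefold and $\omega_Y(1)$ is globally generated, then $\Cl(Y)\to\Cl(X)$ is an isomorphism for a very general hyperplane section $X$.

Choose the $l_j$ with $j\ge1$ either general, or general among the forms in two fixed variables. Choose $q'$, $l_0$ and $f$ general. In the first case the $l_j$ have no common zero, and in the second they have one. Replace the first factor on the left of \eqref{eq} by a new variable $u$ of the same weight $e$. We obtain threefolds $Y$:
\[
uq'=l_1l_2l_3l_4,\qquad ul_0=l_1l_2l_3l_4,\qquad uw=l_1l_2l_3f
\]
in $\pp(1,1,1,1,2)$, $\pp(1,1,1,1,3)$ and $\pp(1,1,1,3,3)$. They have isolated singularities and are normal, and $\omega_Y^{-1}=\oo_Y(e)$ is very ample. A very general $X\in|\oo_Y(e)|$ is a smooth surface of the form \eqref{eq}, and $\NS(X)\cong\Cl(Y)$.

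Where the coefficient of $u$ is non-zero, $Y$ is an open subset of $\pp^3$ or $\pp(1,1,1,3)$. So $\Cl(Y)$ is generated by $\oo_Y(1)$ and the components of the divisor of that coefficient. In the third case we may omit the component $w=f=0$, since the whole divisor has class $\oo_Y(3)$.

Hence $\NS(X)$ is generated by $\oo_X(1)$ and the curves $q'=l_j=0$, $l_0=l_j=0$ or $w=l_j=0$. These are smooth rational curves of degree $2,1,1$ and with pairwise product $2,1,1$, respectively. This is the Gram matrix of $h$ together with $T$, $\Delta$ or $\{L_1,L_2,L_3\}$, and these classes generate $V_i$. So $\NS(X)\cong V_i$, with $h$ corresponding to the ample class $\oo_X(1)$, and the chosen $l_j$ span $(\mm^2)_h$ as above.
\end{proof}

\section{Tables}

Table \ref{rays} lists the extremal rays of the nef cones up to $G$. The set $\NN_i$ is the union of the $G$-orbits of the classes in the third column of Table \ref{degrees}. The second and fourth columns serve only for comparison: they give the positions of $h$ and of each orbit in the lists $\BNef$ of \cite{ACR}. Table \ref{dictionary} expresses our coordinates through the coordinates $(u_1,\dots,u_4)$ of Theorem \ref{lattices}, which are those used in \cite{ACR}.

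\begin{table}[H]
\caption{Extremal rays of the nef cone, up to $G$.}\label{rays}
$\begin{array}{|c|l|l||c|l|l|}\hline
i&\text{rays}&\text{squares}&i&\text{rays}&\text{squares}\\\hline
1&(2;2,0,0),\ (4;2,2,2)&0,8&8&F_1,\ (1,1;0,0),\ (3,3;1,2)&0,2,12\\
2&(4;1,2,0),\ (12;3,0,4)&0,12&9&F_1,\ (3,3;2,4)&0,12\\
3&F,\ Q&0,4&10&F_1&0\\
4&F_1,\ (1,1;0,0),&0,2,&11&(3;1,1,1)&0\\
&(2,2;1,0),\ (2,2;1,1)&6,4&12&[3;0,0,0],\ [9;0,0,9]&0,18\\
5&F_1,\ (1,1;1,0)&0,2&13&[7;0,0,0],\ [14;0,0,14]&14,28\\
6&F_1,\ (2,2;3,0)&0,6&14&(30,6;15,0)&60\\
7&F_1&0&&&\\\hline
\end{array}$
\end{table}

\begin{table}[H]
\caption{The class $h$ and the sets $\NN_i$.}\label{degrees}
$\begin{array}{|c|c|l|l|}\hline
i&h\text{ in }\BNef&\NN_i\text{ up to }G&\text{orbit in }\BNef\\\hline
1&4&\text{none}&\\\hline
2&15&(4;0,2,0)&14,20\\
&&(4;1,0,0)&7,25\\
&&(4;1,2,0)&5,11,23,29\\
&&(8;2,0,2)&3,4,32,33\\
&&(12;3,0,4)&1,2,34,35\\\hline
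3&2&Q&1,4,7,9\\\hline
4&\text{sum of 3 and 4}&(2,2;1,1)&3\\\hline
5&\text{sum of 1 and 2}&\text{none}&\\\hline
6&15&\text{none}&\\\hline
7&11&\text{none}&\\\hline
8&3&F_1&5\\
&&(3,3;1,2)&1,2\\\hline
9&5&F_1&6,7\\
&&(2,2;1,2)&3,4\\
&&(3,3;2,4)&1,2\\\hline
10&1&F_1&2,3,4,5\\\hline
11&25&(3;1,1,1)&4,7,13,16,18,21,26,27\\
&&(3;1,0,0)&9,11,15,20,23,24\\
&&(4;1,1,0)^*&1,2,3,5,6,8,10,12,14,17,19,22\\\hline
12&33&[3;0,0,0]&30,31\\\hline
13&1&[4;0,2,4]&7,9,12,14,16,17\\
&&[11;0,10,10]&27,28,30,32,34,35\\
&&[14;0,0,14]&31,33,36,37,38,39\\\hline
14&8&(5,1;0,0),\ (5,1;1,1),&\text{together with $\Delta$ and $h$, these}\\
&&(10,2;4,1),\ (25,5;12,0),&\text{orbits are the $71$ classes}\\
&&(30,6;15,0)&\text{of \cite[Table 7]{ACR}}\\\hline
\end{array}$
\end{table}

\begin{table}[H]
\caption{The class $(u_1,u_2,u_3,u_4)$ in the coordinates of Section \ref{four}.}\label{dictionary}
\small
$\begin{array}{|c|l|}\hline
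i&\text{class}\\\hline
1&(4u_1+u_2-u_3+u_4;\ 2u_1-u_3+u_4,\ 2u_1+u_2+u_4,\ 2u_1+u_2-u_3)\\
2&(4u_2-2u_3+u_4;\ u_1,\ -2u_2+2u_3-u_4,\ u_4)\\
3&u_1Q+(u_2-u_3)A-u_3S-u_4B\\
4,5,10&(-u_1,-u_2;\ u_3,u_4)\\
6&(-u_1,-u_2;\ -u_3,-u_4)\\
7&(-u_1,-u_2;\ -u_3,u_4)\\
8,9&(-u_1,-u_2;\ u_3-u_4,\ u_3)\\
11&(-3u_1-3u_2-u_3-u_4;\ -u_1-u_2-u_3,\ -u_1-u_2-u_4,\ u_2-u_1)\\
12&[-6u_1+u_2-u_3-u_4;\ 2u_4-u_3,\ 2u_3-u_4,\ -9u_1+3u_2-u_3-u_4]\\
13&[2u_1-u_2-u_3-u_4;\ u_1+2u_2,\ u_1+2u_3,\ u_1+2u_4]\\
14&(10u_1-3u_2+2u_3+3u_4,\ 2u_1-u_2+u_4;\ 5u_1-u_2+2u_3+2u_4,\ -u_1-u_2-u_3-u_4)\\\hline
\end{array}$
\end{table}

\end{document}
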